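\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{myremark}[theorem]{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lh}{\mathrm{lg}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\eto}{\to_{\mathrm{end}}}

\title[Uniforming $n$-place functions: sharp bounds]{Sharp bounds for uniforming $n$-place functions on well founded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification 03E02, 03E05, 03E35. Key words: partition relations, well founded trees, ranks, forcing, scattered order types.}

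\begin{document}

\begin{abstract}
Gruenhut and Shelah showed that for every well founded tree $S$ of infinite size $\kappa$ and every $\mu$ there is a well founded tree, of size below $\beth_{\kappa^+}(\kappa+\mu)$, in which each $\mu$-colouring of finite sets is end-uniform on some copy of $S$. We show that size $2^{\mu^\kappa}$ suffices. More generally, $\beth_n(\mu^\kappa)$ suffices for $n$-end-uniformity, and $\beth_n(\kappa+\mu^{\aleph_0})$ suffices to make a colouring of $n$-tuples depend only on similarity. Under GCH these bounds are exact for all $n$, $\kappa$ and $\mu$. For $n$-end-uniformity we prove in ZFC the lower bound $\beth_{n-1}(\mu^\kappa)^+$, the value suggested by the Erd\H os--Rado theorem. Whether this value suffices is independent of ZFC, and neither of the two bounds can be improved in ZFC.
\end{abstract}

\maketitle

Gruenhut and Shelah \cite{GS} extended the Erd\H os--Rado theorem \cite{ER} to well founded trees. Let $E_n(\kappa,\mu)$ be the size a tree needs in order to contain, for each $\mu$-colouring of its finite subsets, an $n$-end-uniform copy of a given tree of size $\kappa$. Let $U_n(\kappa,\mu)$ be the size needed to make a colouring of $n$-tuples depend only on similarity (see Definition \ref{uniform}). Main Claim 16 of \cite{GS} says that $E_1(\kappa,\mu)<\beth_{\kappa^+}(\kappa+\mu)$, and Conclusion 19 there bounds $E_n$ and $U_n$ by iterating this operation $n$ times. Colourings of single nodes had been treated by Komj\'ath and Shelah \cite{KS}, and Boney \cite{Bo} discusses the theorem among other structural partition relations. We know of no later improvement of these bounds for $E_n$, or for $U_n$ with $n\ge2$.

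We prove in ZFC, for $\kappa\ge\aleph_0$, $\mu\ge2$ and $1\le n<\omega$, that
\begin{gather*}
\beth_{n-1}(\mu^\kappa)^+\le E_n(\kappa,\mu)\le\beth_n(\mu^\kappa),\\
\beth_{n-1}(\mu^{\aleph_0})^++\kappa^{+n}\le U_n(\kappa,\mu)\le\beth_n(\kappa+\mu^{\aleph_0})
\end{gather*}
(Main Claim \ref{main} and Theorem \ref{lower}). Under GCH the two ends of each line coincide. Without GCH one would like to know whether the Erd\H os--Rado value $\beth_{n-1}(\mu^\kappa)^+$ is the true one. Theorem \ref{indep} shows that ZFC does not decide this: the upper bound can be made arbitrarily large, with $E_n(\kappa,\mu)$ equal to any prescribed regular cardinal between the two bounds.

Several ideas are borrowed. Ranking a node relative to a sequence of colours, and comparing all these ranks at once, comes from \cite{KS}. Our function $\Phi_\theta$ is a variant of the Galvin--Hajnal rank \cite{GH}. Prescribing one type for each level, and lowering the arity by recording the colours of all one-point extensions, come from \cite{GS}. The use of a set closed under small subsets is familiar from proofs of the Erd\H os--Rado theorem, see \cite{BHT}. What removes the transfinite tower of \cite{GS} is that we work with one such set for the whole tree, and that the loss of rank at a node stays below a fixed cardinal. Theorem \ref{indep} parallels results of Barwise and Kunen \cite{BK} and of Shelah, V\"ais\"anen and V\"a\"an\"anen \cite{SVV} on the ordinals pinned down in $L_{\theta^+\omega}$. Its proof uses a variant of the usual forcing for a Kurepa tree, and Kunen's method of isomorphic names.

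Throughout, $\kappa,\chi,\theta$ are infinite cardinals, $\mu\ge2$ is a cardinal, and $n\ge1$ unless stated otherwise. Exponentiation is cardinal exponentiation.

\begin{definition}\label{trees}
\begin{enumerate}
\item A \emph{tree} is a non-empty set of finite sequences of ordinals which is closed under initial segments and has no infinite branch. The tree of decreasing sequences from $\alpha$ is $\ds(\alpha)$.
\item $\lh(s)$ is the length of $s$, $s\triangleleft t$ means that $s$ is a proper initial segment of $t$, and $s\cap t$ is the longest common initial segment. The \emph{children} of $t$ are its extensions by one term.
\item $s<^*t$ means that $s\rest j=t\rest j$ and $s(j)<t(j)$ for some $j$. We write $s\prec t$ if $s<^*t$ or $t\triangleleft s$. This is the order $<^2_{\ell x}$ of \cite{GS}.
\item An \emph{embedding} of trees preserves length, $\triangleleft$ and $<^*$. Its range is called a \emph{copy} of its domain.
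\end{enumerate}
\end{definition}

It is enough to check the preservation of $<^*$ on the children of each node. Every tree is well ordered by $\prec$, and also by the union of $\triangleleft$ and $<^*$. By the next observation, our trees are up to isomorphism those of \cite{GS}.

\begin{obs}\label{universal}
A tree of size $\le\kappa$ embeds in $\ds(\alpha)$ for some $\alpha<\kappa^+$.
\end{obs}
\begin{proof}
Let $o(t)$ be the position of $t$ in the order $\prec$, and send $t$ to the sequence $\seq{o(t\rest1),o(t\rest 2),\dots,o(t)}$.
\end{proof}

The induction will pass through auxiliary objects, in which a relation $R$ records that one node may be placed to the left of another.

\begin{definition}\label{frame}
A \emph{frame} is a pair $(T,R)$, where $T$ is any non-empty set of finite sequences closed under initial segments and $R\subseteq T\times T$. We write $B\mathrel Rt$ if $b\mathrel Rt$ for all $b\in B$.
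\begin{enumerate}
\item For $X\subseteq T$ and $t\in T$ define by recursion on $\beta$: $\rk^\theta_X(t)\ge\beta$ iff for all $\gamma<\beta$ and $B\in[T]^{\le\theta}$ there is a child $t'\in X$ of $t$ with $B\mathrel Rt'$ and $\rk^\theta_X(t')\ge\gamma$. The rank $\rk_X^\theta(t)$ is the largest such $\beta$, or $\infty$. We omit $X$ when $X=T$.
\item An \emph{$R$-map} of a tree $S$ is a function $e:S\to T$ preserving length and $\triangleleft$, such that $s<^*s'$ implies $e(s)\mathrel Re(s')$.
\end{enumerate}
\end{definition}

\begin{obs}\label{rankobs}
\begin{enumerate}
\item If $\rk^\theta_X(t)<\infty$, then there is $B\in[T]^{\le\theta}$ such that every child $t'\in X$ of $t$ with $B\mathrel Rt'$ has $\rk^\theta_X(t')<\rk^\theta_X(t)$.
\item If $\kappa\le\theta$ and $\rk^\theta_X(\seq{})\ge\kappa^+$, then there is an $R$-map of $\ds(\kappa^+)$ which sends every node other than the root into $X$.
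\item For all $\theta,\beta$ there is a frame $(T,R)$ such that $T$ is a tree, $|T|\le\theta^++|\beta|$, $\rk^\theta(\seq{})\ge\beta$, and every $R$-map is an embedding.
\end{enumerate}
\end{obs}
\begin{proof}
(1) is immediate from the definition.

(2) Choose $e(s)$ by recursion along the union of $\triangleleft$ and $<^*$, so that for $s\ne\seq{}$ the rank of $e(s)$ is at least the last entry of $s$. The nodes $s'<^*s$ lie in $\ds(s(0)+1)$, so there are at most $\kappa$ of them. Use their images as the set $B$.

(3) Let $T$ consist of the sequences $t=\seq{\beta\cdot i_k+\gamma_k:k<l}$ with $i_k<\theta^+$ and $\beta>\gamma_0>\dots>\gamma_{l-1}$. Put $i(t)=i_{l-1}$ and $i(\seq{})=0$, and let $s\mathrel Rt$ iff $i(s)<i(t)$. By induction $\rk^\theta(t)\ge\gamma_{l-1}$, so $\rk^\theta(\seq{})\ge\beta$. For children $s,t$ of one node, $s\mathrel Rt$ implies $s<^*t$.
\end{proof}

We next measure how much rank is lost when the colours on all levels are prescribed. Two functions are \emph{compatible} if their union is a function.

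\begin{definition}\label{cover}
A \emph{$\theta$-cover} is a quadruple $(I,J,q,Q)$ as follows. The sets $I,J$ are non-empty and of size $\le\theta$, $q$ is a partial function from $\omega\times I$ to $J$, and $Q$ is a family of at most $\theta$ such partial functions. Moreover, every total function $\omega\times I\to J$ extending $q$ extends some member of $Q$.

Given a $\theta$-cover and an ordinal $\beta$, consider the pairs $(\sigma,f)$, where $\sigma:m\times I\to J$ for some $m<\omega$, $\sigma$ is compatible with $q$, and $f:Q\to\beta$. Let $(\sigma',f')\sqsubset(\sigma,f)$ mean that $\sigma'\supsetneq\sigma$ and $f'(r)<f(r)$ for every $r\in Q$ compatible with $\sigma'$.

This relation is well founded. Indeed, along an infinite descending chain the union of the $\sigma$'s is a total extension of $q$, so it extends some $r\in Q$, and the values $f(r)$ decrease. Let $\|\sigma,f\|$ be the rank of $(\sigma,f)$. The set of all these ranks, over all $\theta$-covers, is an ordinal, which we denote by $\Phi_\theta(\beta)$. Let $\rho_\theta$ be the least regular cardinal above $\theta^+$ which is closed under $\Phi_\theta$.
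\end{definition}

\begin{obs}\label{count}
$\Phi_\theta(\beta)$ is the range of a partial function on ${}^\theta(\theta+\beta)$ which is definable from $\theta$ and $\beta$. Hence $\rho_\theta\le(2^\theta)^+$.
\end{obs}
\begin{proof}
We may take $I,J\subseteq\theta$ and enumerate $Q$ by $\theta$. Using the canonical pairing function on $\theta$, the whole tuple $(I,J,q,Q,\sigma,f)$ is then coded by one function from $\theta$ to $\theta+\beta$. Send the code to $\|\sigma,f\|$. If $|\beta|\le2^\theta$, there are only $2^\theta$ codes.
\end{proof}

\begin{lemma}\label{coverlemma}
Let $(T,R)$ be a frame and $(I,J,q,Q)$ a $\theta$-cover, and let each $t\in T$ carry a label $g_t:I\to J$. For a partial function $r$ from $\omega\times I$ to $J$, say that $t$ \emph{obeys} $r$ if $g_t(i)=r(\lh(t),i)$ whenever the right side is defined. Write $\rk_r$ for $\rk^\theta_X$, where $X$ is the set of nodes obeying $r$.

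If $\rk_q(t)\ge\Phi_\theta(\beta)$, then $\rk_r(t)\ge\beta$ for some $r\in Q$.
\end{lemma}
\begin{proof}
Say that a pair $(\sigma,f)$ as in Definition \ref{cover} \emph{controls} $s\in T$ if $\sigma$ has domain $(\lh(s)+1)\times I$ and $\rk_r(s)\le f(r)$ for all $r\in Q$ compatible with $\sigma$. We show by induction on $\gamma$:
\begin{enumerate}
\item[$\circledast$] if $(\sigma,f)$ controls $s$ and $\rk_q(s)\ge\gamma$, then $\|\sigma,f\|\ge\gamma$.
\end{enumerate}
Let $\gamma'<\gamma$. For each $r\in Q$ compatible with $\sigma$, choose $B_r$ for $\rk_r(s)$ by Observation \ref{rankobs}(1). The union $B$ of these sets has size $\le\theta$. So $s$ has a child $s'$ obeying $q$, with $B\mathrel Rs'$ and $\rk_q(s')\ge\gamma'$. Extend $\sigma$ to $\sigma'$ by putting $\sigma'(\lh(s'),i)=g_{s'}(i)$; then $\sigma'$ is compatible with $q$.

If $r\in Q$ is compatible with $\sigma'$, then it is compatible with $\sigma$ and $s'$ obeys it. Hence $\rk_r(s')<\rk_r(s)\le f(r)$. Put $f'(r)=\rk_r(s')$ for such $r$, and $f'(r)=0$ for the others. Then $(\sigma',f')$ controls $s'$ and $(\sigma',f')\sqsubset(\sigma,f)$. By the induction hypothesis $\|\sigma,f\|>\gamma'$, which proves $\circledast$.

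Now suppose that $\rk_r(t)<\beta$ for all $r\in Q$. Put $f(r)=\rk_r(t)$, and take any $\sigma:(\lh(t)+1)\times I\to J$ compatible with $q$. This pair controls $t$, so $\|\sigma,f\|\ge\Phi_\theta(\beta)$, contrary to the definition of $\Phi_\theta(\beta)$.
\end{proof}

The notions of similarity and uniformity below are those of \cite{GS}.

\begin{definition}\label{uniform}
A \emph{tuple} of a tree is a finite subset, listed in $\prec$-increasing order. Tuples $\bar s,\bar t$ of the same length are \emph{similar} if $\lh(s_i\cap s_j)=\lh(t_i\cap t_j)$ for all $i,j$, including $i=j$.
\begin{enumerate}
\item A colouring of tuples is \emph{$n$-uniform} if similar $n$-tuples get the same colour. It is \emph{$n$-end-uniform} if, for every $k\ge0$, similar $(k+n)$-tuples which agree in the first $k$ places get the same colour. End-uniform means $1$-end-uniform. Every colouring is $0$-end-uniform.
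\item $T\to(S)^n_\mu$ means that every $c:[T]^n\to\mu$ is $n$-uniform on some copy of $S$ in $T$. Likewise, $T\eto(S)^n_\mu$ means that every $c:[T]^{<\aleph_0}\to\mu$ is $n$-end-uniform on some copy of $S$ in $T$.
\item $U_n(\kappa,\mu)$ is the least cardinal $\lambda$ such that for every tree $S$ of size $\le\kappa$ some tree $T$ of size $\le\lambda$ satisfies $T\to(S)^n_\mu$. The cardinal $E_n(\kappa,\mu)$ is defined in the same way from $\eto$.
\end{enumerate}
\end{definition}

By Observation \ref{universal}, the tree $\ds(\kappa^+)$ contains a copy of every tree of size $\le\kappa$. So the following gives the upper bounds on $E_n$ and $U_n$.

\begin{mclaim}\label{main}
\begin{enumerate}
\item Let $\theta=\beth_{n-1}(\mu^\kappa)$. There is a tree $T$ such that $T\eto(\ds(\kappa^+))^n_\mu$ and $|T|<\rho_\theta$. In particular $|T|\le\beth_n(\mu^\kappa)$.
\item Let $\theta=\beth_{n-1}(\kappa+\mu^{\aleph_0})$. There is a tree $T$ such that $T\to(\ds(\kappa^+))^n_\mu$ and $|T|<\rho_\theta$. In particular $|T|\le\beth_n(\kappa+\mu^{\aleph_0})$.
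\end{enumerate}
\end{mclaim}

Both parts use the same inductive step, which we prove first. Maps are applied to finite sequences term by term.

\begin{lemma}\label{step}
Assume $\theta^\chi=\theta$, $\mu=\mu^{\aleph_0}\le\theta$ and $\beta<\theta^+$. There is $\beta^*<\rho_\theta$ with the following property. For every frame $(T,R)$ with $\rk^\theta(\seq{})\ge\beta^*$ and every $c:{}^{<\omega}T\to\mu$, there are a frame $(T',R')$ with $\rk^\chi(\seq{})\ge\beta$, a map $\pi:T'\to T$, and a colouring $c'$ of ${}^{<\omega}T'$ with at most $\mu$ colours, such that for every $R'$-map $e$ of a tree $S$:
\begin{enumerate}
\item[(a)] $\pi\circ e$ is an $R$-map;
\item[(b)] if $\bar s,\bar t$ are similar $(k+1)$-tuples of $S$ and $c'(e(\bar s\rest k))=c'(e(\bar t\rest k))$, then $c(\pi e(\bar s))=c(\pi e(\bar t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma\le\beta$ define by recursion
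$$\gamma^\dagger=\sup\{G(\gamma')+1:\gamma'<\gamma\},\qquad G(\gamma)=\Phi_\theta(\gamma^\dagger).$$
Since $\rho_\theta>\beta$ is regular and closed under $\Phi_\theta$, all these ordinals are below $\rho_\theta$. Let $\beta^*=G(\beta)$, and let $(T,R)$ and $c$ be given.

Call a set \emph{small} if its size is at most $\chi$. A \emph{pattern over} $A\subseteq T$ is a function $q:\omega\times{}^{<\omega}A\to\mu$. Its restriction to a pattern over $A'\subseteq A$ is written $q\rest A'$. A node $t$ \emph{obeys} $q$ if $c(\bar a\conc\seq t)=q(\lh(t),\bar a)$ for all $\bar a\in{}^{<\omega}A$. Let $\rk_q$ be $\rk^\theta_X$ for the set $X$ of such nodes. For the empty function we put $\rk_\emptyset=\rk^\theta$.

There is $M\subseteq T$ with $\seq{}\in M$ and $|M|\le\theta$ such that:
\begin{enumerate}
\item[$\circledast_1$] if $t\in M$, $q$ is a pattern over a small $A\subseteq M$, $\gamma<\beta$ and $\rk_q(t)>G(\gamma)$, then $t$ has a child $t'\in M$ obeying $q$, with $A\mathrel Rt'$ and $\rk_q(t')\ge G(\gamma)$.
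\end{enumerate}
Such children exist in $T$ by the definition of the rank. A set of size $\le\theta$ gives rise to at most $\theta^\chi\cdot\mu^\chi\cdot|\beta|\le\theta$ demands. So we obtain $M$ by closing off in $\chi^+\le\theta$ steps.

A \emph{state} is a quadruple $x=(t,A,q,\gamma)$ such that $t\in M$, $A\subseteq M$ is small, $q$ is a pattern over $A$ (or $A=q=\emptyset$), $\gamma\le\beta$, and $\rk_q(t)\ge G(\gamma)$. In particular $x_0=(\seq{},\emptyset,\emptyset,\beta)$ is a state.
\begin{enumerate}
\item[$\circledast_2$] For each state $x=(t,A,q,\gamma)$ there is a pattern $p_x\supseteq q$ over $M$ such that $\rk_{p_x\rest A'}(t)\ge\gamma^\dagger$ for all small $A'\subseteq M$.
\end{enumerate}
To see this, let $Q$ be the set of patterns $r$ over small subsets of $M$ with $\rk_r(t)<\gamma^\dagger$. Then $|Q|\le\theta$. If $\circledast_2$ fails, $({}^{<\omega}M,\mu,q,Q)$ is a $\theta$-cover. Apply Lemma \ref{coverlemma} with the labels $g_s(\bar a)=c(\bar a\conc\seq s)$. As $\rk_q(t)\ge\Phi_\theta(\gamma^\dagger)$, some $r\in Q$ has $\rk_r(t)\ge\gamma^\dagger$, a contradiction.

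Fix such a $p_x$ for each state $x$. A state $(t',A',q',\gamma')$ \emph{succeeds} $x=(t,A,q,\gamma)$ if $t'$ is a child of $t$, $A\subseteq A'$, $q'=p_x\rest A'$, $t'$ obeys $q'$, and $\gamma'<\gamma$. Note that then $q\subseteq q'$.

Let $T'$ be the set of sequences $y=\seq{x_1,\dots,x_l}$, $l\ge0$, in which $x_{i+1}$ succeeds $x_i$ for all $i<l$. For such $y$ write $x_l=(\pi(y),A_y,q_y,\gamma_y)$ and $p_y=p_{x_l}$. Define
$$y\mathrel{R'}y'\iff\pi(y)\mathrel R\pi(y')\text{ and }\pi(y)\in A_{y'}.$$
The map $\pi$ preserves length and $\triangleleft$, so (a) holds.
\begin{enumerate}
\item[$\circledast_3$] In $(T',R')$ we have $\rk^\chi(y)\ge\gamma_y$. In particular $\rk^\chi(\seq{})\ge\beta$.
\end{enumerate}
This is proved by induction on $\gamma_y$. Given $\gamma'<\gamma_y$ and a small $B\subseteq T'$, put $A'=A_y\cup\pi[B]$ and $q'=p_y\rest A'$. By $\circledast_2$, $\rk_{q'}(\pi(y))>G(\gamma')$. Let $t'$ be the child of $\pi(y)$ given by $\circledast_1$. Then $y'=y\conc\seq{(t',A',q',\gamma')}$ is in $T'$, $B\mathrel{R'}y'$, and $\rk^\chi(y')\ge\gamma'$ by the induction hypothesis.

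We now define $c'$. Let $\bar y\in{}^{<\omega}T'$, and let $y$ be its last term, with $y=\seq{}$ if $\bar y$ is empty. The colour $c'(\bar y)$ is the following function on the pairs $(j,l)$ with $j\le\lh(y)$ and $j\le l<\omega$:
$$c'(\bar y)(j,l)=\begin{cases}p_{y\rest j}(l,\pi(\bar y))&\text{if }j<l,\\ c(\pi(\bar y)\conc\seq{\pi(y\rest j)})&\text{if }j=l.\end{cases}$$
There are at most $\mu^{\aleph_0}=\mu$ such functions.

Let $e$ be an $R'$-map and $\bar s=\seq{s_0,\dots,s_k}$ a tuple. Put $l=\lh(s_k)$ and $j=\lh(s_{k-1}\cap s_k)$, with $j=0$ if $k=0$. These numbers depend only on the similarity class of $\bar s$, so (b) follows from:
\begin{enumerate}
\item[$\circledast_4$] $c(\pi e(\bar s))=c'(e(\bar s\rest k))(j,l)$.
\end{enumerate}
Let $y$ be the last term of $e(\bar s\rest k)$, as above, so that $y\rest j=e(s_k\rest j)$. If $j=l$, then $y\rest j=e(s_k)$ and $\circledast_4$ is the definition of $c'$. Suppose $j<l$, and put $v=e(s_k\rest(j+1))$. If $k>0$, then $s_{k-1}<^*s_k\rest(j+1)$, and therefore $s_i<^*s_k\rest(j+1)$ for all $i<k$. As $e$ is an $R'$-map, $\pi e(s_i)\in A_v$ for all $i<k$. The node $\pi e(s_k)$ has length $l$ and obeys $q_{e(s_k)}\supseteq q_v=p_{y\rest j}\rest A_v$. Hence $c(\pi e(\bar s))=p_{y\rest j}(l,\pi e(\bar s\rest k))$, as required.
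\end{proof}

\begin{proof}[Proof of Main Claim \ref{main}]
Replacing $\mu$ by $\mu^{\aleph_0}$ does not change $\theta$, so assume $\mu=\mu^{\aleph_0}$. In each part let $\theta_n$ be the value of $\theta$ for $n$. We prove:
\begin{enumerate}
\item[$(*)_n$] there is $\beta_n<\rho_{\theta_n}$ such that for every frame $(T,R)$ with $\rk^{\theta_n}(\seq{})\ge\beta_n$ and every $c:{}^{<\omega}T\to\mu$, there is an $R$-map $e$ of $\ds(\kappa^+)$ for which $c\circ e$ is $n$-end-uniform (in part (1)), or $n$-uniform (in part (2)).
\end{enumerate}
This suffices, since Observation \ref{rankobs}(3) then gives a tree of size at most $\theta_n^++|\beta_n|<\rho_{\theta_n}$, and $\rho_{\theta_n}\le(2^{\theta_n})^+$.

In part (1) we start from $n=0$, with $\theta_0=\kappa$ and $\beta_0=\kappa^+$. Here $(*)_0$ is Observation \ref{rankobs}(2).

In part (2) we start from $n=1$, with $\beta_1=\Phi_{\theta_1}(\kappa^+)$. Let $I=\{0\}$, $J=\mu$ and $q=\emptyset$, and let $Q$ consist of all total functions $\omega\times I\to\mu$. This is a $\theta_1$-cover, because $\mu^{\aleph_0}\le\theta_1$. Lemma \ref{coverlemma}, with $g_t(0)=c(\seq t)$, gives $r\in Q$ with $\rk_r(\seq{})\ge\kappa^+$. By Observation \ref{rankobs}(2) there is an $R$-map $e$ with $c(\seq{e(s)})=r(\lh(s),0)$ for all $s\ne\seq{}$. This proves $(*)_1$.

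Now assume $(*)_n$, in either part. We have $\theta_{n+1}^{\theta_n}=\theta_{n+1}\ge\mu$ and $\beta_n<\rho_{\theta_n}\le(2^{\theta_n})^+\le\theta_{n+1}^+$. So Lemma \ref{step} applies to $\chi=\theta_n$, $\theta=\theta_{n+1}$ and $\beta=\beta_n$. Put $\beta_{n+1}=\beta^*$. Given $(T,R)$ and $c$, apply $(*)_n$ to $(T',R')$ and $c'$ to get $e$. By (a), $\pi\circ e$ is an $R$-map. If two similar $(k+n+1)$-tuples agree in the first $k$ places, then deleting their last terms leaves two similar $(k+n)$-tuples which agree in the first $k$ places. So by (b), used for all $k$ in part (1) and for $k=0$ in part (2), $\pi\circ e$ is as required in $(*)_{n+1}$.
\end{proof}

We turn to lower bounds. They are obtained by reducing to colourings of single nodes. The first step shows that $\mu$ colours are as hard to handle as $\mu^{\aleph_0}$.

\begin{lemma}\label{digits}
If $T\to(\ds(\omega+\alpha))^n_\mu$, then $T\to(\ds(\alpha))^n_{\mu^{\aleph_0}}$. The same holds for $\eto$. Hence $U_n(\kappa,\mu)$ and $E_n(\kappa,\mu)$ are unchanged when $\mu$ is replaced by $\mu^{\aleph_0}$.
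\end{lemma}
\begin{proof}
Let $c_0$ be a colouring with values in ${}^\omega\mu$. Fix an injection $L:\omega\times\omega\to\omega$ with $L(l,m)\ge l$. If $\lh(t_0)=L(l,m)$ and $\seq{t_0\rest l,t_1,t_2,\dots}$ is $\prec$-increasing, put $c(\bar t)=c_0(\seq{t_0\rest l,t_1,t_2,\dots})(m)$. In all other cases put $c(\bar t)=0$. Take a copy of $\ds(\omega+\alpha)$ which is good for $c$, and identify it with $\ds(\omega+\alpha)$. The nodes all of whose entries are infinite form a copy of $\ds(\alpha)$.

For a non-empty tuple $\bar s$ of such nodes, obtain $\bar s^m$ by extending $s_0$ to length $L(\lh(s_0),m)$ with a sequence of the form $\seq{i-1,\dots,1,0}$. This is again a tuple, and $c(\bar s^m)=c_0(\bar s)(m)$. Since $s_0$ is not an initial segment of another $s_j$, its meets with the other terms are unchanged. So $\bar s\mapsto\bar s^m$ preserves similarity, and it also preserves agreement in the first $k$ places. Hence the copy of $\ds(\alpha)$ is good for $c_0$.
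\end{proof}

We need two classical negative relations for ordinals, see \cite{EHR} and \cite{MR}. We recall the proofs.

\begin{obs}\label{classical}
\begin{enumerate}
\item $\beth_{n-1}(\nu)\not\to(\omega)^n_\nu$ for every infinite cardinal $\nu$.
\item There is an infinite $\gamma<\kappa^+$ such that $\lambda\not\to(\gamma)^n_{\aleph_0}$ for every ordinal $\lambda<\kappa^{+n}$.
\end{enumerate}
\end{obs}
\begin{proof}
(1) It suffices to find a $\nu$-colouring $h$ of the sequences of length $n$ from a set of size $\beth_{n-1}(\nu)$, such that $h(x_0,\dots,x_{n-1})\ne h(x_1,\dots,x_n)$ whenever $x_i\ne x_{i+1}$ for all $i<n$. For $n=1$ use the identity. For distinct $x,y\in{}^\chi2$ let $d(x,y)=(\xi,x(\xi))$, where $\xi$ is the first place at which they differ. Then $d(x,y)\ne d(y,z)$ whenever $x\ne y\ne z$. So, identifying $\chi\times2$ with $\chi=\beth_{n-1}(\nu)$, we may colour $(x_0,\dots,x_n)$ by $h(d(x_0,x_1),\dots,d(x_{n-1},x_n))$.

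(2) For $n=1$ this is the Milner--Rado theorem \cite{MR}: each ordinal below $\kappa^+$ is a union of countably many sets, each of order type at most a finite ordinal product $\kappa\cdot\ldots\cdot\kappa$. Suppose that $\gamma$ works for $n$, with witnesses $h_\xi$ for $\xi<\kappa^{+n}$. Let $\lambda<\kappa^{+(n+1)}$ and let $g:\lambda\to\kappa^{+n}$ be one-to-one. Colour $x_0<\dots<x_n$ by $h_{g(x_n)}(\{g(x_0),\dots,g(x_{n-1})\})$ if $g$ is increasing on this set, and by a new colour otherwise. Every infinite set has an infinite subset on which $g$ is increasing. So $g$ is increasing on any infinite homogeneous set, and no such set has type $\gamma+1$.
\end{proof}

\begin{lemma}\label{reduce}
Let $\mu$ be infinite. Each of the following implies $T\to(\ds(\omega\cdot2))^1_\theta$.
\begin{enumerate}
\item $n\ge2$, $\gamma\ge\omega$, $\theta\not\to(\gamma)^n_\mu$, and $T\to(\ds(\omega+\gamma+\omega\cdot2))^n_\mu$.
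\item $\theta=\beth_{n-1}(\mu^\kappa)$ and $T\eto(\ds(\omega\cdot\kappa+\omega\cdot3))^n_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F:T\to\theta$. In (1) let $h:[\theta]^n\to\mu$ have no homogeneous set of type $\gamma$. In (2) put $\gamma=\omega$ and take such an $h$ with values in ${}^\kappa\mu$, by Observation \ref{classical}(1); for $n=1$ take it one-to-one. In both cases we may assume that $h$ omits some value $*$.

For an $n$-tuple $\bar t$ put $H(\bar t)=h(\{F(t_0),\dots,F(t_{n-1})\})$ if $F$ is strictly increasing along $\bar t$, and $H(\bar t)=*$ otherwise. For $n\ge2$ let $\varepsilon(\bar t)$ be the truth value of $F(t_{n-2})=F(t_{n-1})$.
\begin{enumerate}
\item[$\circledast_1$] Let $n\ge2$, and let $P\subseteq T$ have $\prec$-order type $\gamma+2$, with last elements $s,s'$. If $H$ and $\varepsilon$ are constant on $[P]^n$, then $F(s)=F(s')$.
\end{enumerate}
Otherwise $\varepsilon$ shows that $F$ is one-to-one on $P$ without its first $n-2$ elements. Then $F$ is increasing along some $n$-tuple of $P$. As $H$ is constant, $F$ is increasing on all of $P$ and $F[P]$ is homogeneous for $h$. This contradicts the choice of $h$.

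Suppose that $s\prec s'$ are nodes of the same length in some $\ds(\alpha)$, and that $Y$ is a set of infinite ordinals below all their entries. Let $P(Y)$ be the set of nodes $(s\cap s')\conc\seq{\xi,i-1,\dots,0}$ for $\xi\in Y$, where $i$ is chosen to give them the length of $s$. In $P(Y)\cup\{s,s'\}$ the last two elements are $s,s'$, and any two tuples of equal length are similar.

(1) Colour $n$-tuples by $(H,\varepsilon)$, and identify a copy on which this is $n$-uniform with $\ds(\omega+\gamma+\omega\cdot2)$. The nodes with all entries $\ge\omega+\gamma$ form a copy of $\ds(\omega\cdot2)$. If $s\prec s'$ are two of them of equal length, then $\circledast_1$ applies to $P([\omega,\omega+\gamma))\cup\{s,s'\}$ and gives $F(s)=F(s')$.

(2) For $x,y\in{}^\kappa\mu$ let $\Delta(x,y)$ be the first place at which they differ. Put $\Delta(x,x)=\kappa$ and $x(\kappa)=0$. Cut a $3n$-tuple into three consecutive $n$-tuples, with $H$-values $x,y,z$. Colour it by the pair consisting of $z(\Delta(x,y))$ and the truth value of $\Delta(x,z)<\Delta(x,y)$. If $n\ge2$, also colour $n$-tuples by $\varepsilon$. This uses $\mu$ colours. Identify a copy on which this colouring is $n$-end-uniform with $\ds(\omega\cdot\kappa+\omega\cdot3)$. The nodes with all entries $\ge\omega\cdot\kappa+\omega$ form a copy of $\ds(\omega\cdot2)$. Let $s\prec s'$ be two of them of equal length, and put
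$$P_0=P([\omega,\omega\cdot\kappa)),\qquad P_1=P([\omega\cdot\kappa,\omega\cdot\kappa+\omega))\cup\{s,s'\}.$$
Cut $P_0$ into consecutive $n$-tuples, with $H$-values $y_i$ for $i<\omega\cdot\kappa$. Let $Z$ be the set of values of $H$ on $[P_1]^n$. For $i\le\omega\cdot\kappa$ let $Z_i=Z\cup\{y_k:k\ge i\}$. By $n$-end-uniformity:
\begin{enumerate}
\item[$\circledast_2$] for $i<k<\omega\cdot\kappa$, neither $z(\Delta(y_i,y_k))$ nor the truth value of $\Delta(y_i,z)<\Delta(y_i,y_k)$ depends on $z\in Z_{k+1}$.
\end{enumerate}

We claim that $|Z|=1$. If not, the ordinals $D_i=\min\{\Delta(z,z'):z,z'\in Z_i\}$ are non-decreasing and bounded by $D_{\omega\cdot\kappa}<\kappa$. So for some $i<\omega\cdot\kappa$ we have $D_i=D_{i+\omega}$, since otherwise $D_{\omega\cdot\xi}\ge\xi$ for all $\xi<\kappa$. Call this common value $D$. All members of $Z_i$ agree below $D$, while two members of $Z_{i+\omega}$ differ at $D$. Hence $\Delta(y_i,w)=D$ for some $w\in Z_{i+\omega}$.

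Let $i<k<i+\omega$. If $\Delta(y_i,y_k)=D$, then by $\circledast_2$ all members of $Z_{k+1}\supseteq Z_{i+\omega}$ agree at $D$, which is false. So $\Delta(y_i,w)<\Delta(y_i,y_k)$, and $\circledast_2$ gives $\Delta(y_i,y_{k+1})<\Delta(y_i,y_k)$. As $k$ varies, this is an infinite decreasing sequence of ordinals. The claim follows.

Thus $H$ is constant on $[P_1]^n$. If $n=1$, then $F(s)=F(s')$ because $h$ is one-to-one. If $n\ge2$, then $\varepsilon$ is constant on $[P_1]^n$ too, and $F(s)=F(s')$ by $\circledast_1$.
\end{proof}

Let $N(\theta)$ be the least size of a tree $T$ with $T\to(\ds(\omega\cdot2))^1_\theta$. A one-to-one colouring shows that $N(\theta)>\theta$.

\begin{theorem}\label{lower}
\begin{enumerate}
\item $E_n(\kappa,\mu)\ge N(\beth_{n-1}(\mu^\kappa))>\beth_{n-1}(\mu^\kappa)$.
\item $U_n(\kappa,\mu)\ge N(\beth_{n-1}(\mu^{\aleph_0}))>\beth_{n-1}(\mu^{\aleph_0})$.
\item $U_n(\kappa,\mu)\ge\kappa^{+n}$, and for $n\ge2$ even $U_n(\kappa,\mu)\ge N(\kappa^{+(n-1)})$.
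\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{digits} we may assume $\mu=\mu^{\aleph_0}$. Part (1) follows from Lemma \ref{reduce}(2). For $n\ge2$, parts (2) and (3) follow from Lemma \ref{reduce}(1) and the two parts of Observation \ref{classical}. In all these cases the target tree has size at most $\kappa$.

For $n=1$, part (2) is trivial. For part (3), suppose $|T|\le\kappa$. The children of the root have order type below $\kappa^+$. Colouring them as in Observation \ref{classical}(2) shows that $T\not\to(\ds(\gamma))^1_{\aleph_0}$ for the ordinal $\gamma<\kappa^+$ given there.
\end{proof}

Together with Main Claim \ref{main} this gives:

\begin{conclusion}\label{gch}
Under GCH, for all $\kappa\ge\aleph_0$, $\mu\ge2$ and $n\ge1$,
$$E_n(\kappa,\mu)=\beth_n(\mu^\kappa),\qquad U_n(\kappa,\mu)=\beth_n(\kappa+\mu^{\aleph_0}).$$
\end{conclusion}

Without GCH, we know that $\theta^+\le E_n(\kappa,\mu)\le2^\theta$ for $\theta=\beth_{n-1}(\mu^\kappa)$. We now show that every value of cofinality above $\theta$ in this interval can occur. Large values will come from a long eventually increasing chain of functions, each of which is read off a branch of ${}^{<\theta}2$.

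\begin{lemma}\label{chain}
Let $\theta=\theta^{<\theta}>\aleph_0$, and let $\lambda>\theta$ be a cardinal. Suppose that there are $b_\xi\in{}^\theta2$ for $\xi<\lambda$, and $g:{}^{<\theta}2\to\theta$, such that
\begin{enumerate}
\item[$(\dagger)$] if $\xi<\zeta<\lambda$, then $g(b_\xi\rest j)<g(b_\zeta\rest j)$ for all sufficiently large $j<\theta$.
\end{enumerate}
Then $\ds(\lambda)\not\to(\ds(\omega\cdot2))^1_\theta$, and so $N(\theta)\ge\lambda$.
\end{lemma}
\begin{proof}
For $t\in\ds(\lambda)$ let $i(t)<\theta$ be least such that $g(b_{t(k+1)}\rest j)<g(b_{t(k)}\rest j)$ whenever $i(t)\le j<\theta$ and $k+1<\lh(t)$. Colour $t$ by
$$F(t)=\bigl(i(t),\seq{b_{t(k)}\rest i(t):k<\lh(t)}\bigr).$$
There are at most $\theta$ colours. Suppose that $e$ embeds $\ds(\omega\cdot2)$ into $\ds(\lambda)$, and that $F(e(s))=(i_m,\seq{x^m_k:k<m})$ for all $s$ of length $m$. The $i_m$ are non-decreasing, and $j=\sup_m i_m<\theta$ since $\theta$ is regular and uncountable.

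A node $s$ with all entries infinite has extensions of every greater length. So for $k<\lh(s)$, the sequence $b_{e(s)(k)}\rest j$ is the union of the $x^m_k$ for $m\ge\lh(s)$. Taking $\lh(s)=k+1$, we see that the $x^m_k$ for $m>k$ form an increasing chain; let $x_k$ be its union. Thus $b_{e(s)(k)}\rest j=x_k$ for every such $s$ of length greater than $k$. Taking $\lh(s)=k+2$ and using $j\ge i_{k+2}$, we get $g(x_{k+1})<g(x_k)$. This holds for all $k$, a contradiction.

Finally, every tree of size below $\lambda$ embeds in $\ds(\lambda)$ by Observation \ref{universal}.
\end{proof}

\begin{theorem}\label{indep}
Assume GCH. Let $\theta$ be regular and uncountable, and let $\lambda\le\lambda'$ be cardinals of cofinality greater than $\theta$. There is a forcing extension, preserving cofinalities and adding no sequences of ordinals of length $<\theta$, in which $2^\theta=\lambda'$ and:
\begin{enumerate}
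\item if $\theta=\beth_{n-1}(\mu^\kappa)$ in the ground model, then this remains true and $E_n(\kappa,\mu)=\lambda$;
\item if $\theta=\beth_{n-1}(\kappa+\mu^{\aleph_0})$ in the ground model, and either $n\ge2$ or $\kappa\le\mu^{\aleph_0}$, then this remains true and $U_n(\kappa,\mu)=\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first force $(\dagger)$. A condition is $p=(i,u,\seq{b_\xi:\xi\in u},g)$, where $i<\theta$, $u\in[\lambda]^{<\theta}$, the $b_\xi\in{}^i2$ are pairwise distinct, and $g$ is a partial function of size $<\theta$ from ${}^{<i}2$ to $\theta$. A condition $q$ extends $p$ if $i^q\ge i^p$, $u^q\supseteq u^p$, $g^q\supseteq g^p$, $b^q_\xi\supseteq b^p_\xi$ for $\xi\in u^p$, and
$$g^q(b^q_\xi\rest j)<g^q(b^q_\zeta\rest j)\quad\text{for all }\xi<\zeta\text{ in }u^p\text{ and }i^p\le j<i^q,$$
both sides being defined. A descending sequence of fewer than $\theta$ conditions has its coordinatewise union as a lower bound.

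Any condition can be extended by one level: put $g(b_\xi)=\otp(u\cap\xi)$ for $\xi\in u$, and then append $0$ to each $b_\xi$. At the same time one new index can be added to $u$, with a sequence ending in $1$. Together with closure, this shows that for all $\xi<\lambda$ and $j<\theta$ the conditions with $\xi\in u$ and $i>j$ are dense. So the generic object satisfies $(\dagger)$, once $g$ is extended by $0$ to a total function.

The forcing is $\theta^+$-c.c. Indeed, by $\theta^{<\theta}=\theta$ and the $\Delta$-system lemma, among any $\theta^+$ conditions there are two, $p$ and $q$, with the following properties. They have the same $i$ and $g$; they have the same list of $b_\xi$'s, in increasing order of the index; and $b^p_\xi=b^q_\xi$ for $\xi\in u^p\cap u^q$. The prescriptions $g(b^p_\xi)=\otp(u^p\cap\xi)$ and $g(b^q_\xi)=\otp(u^q\cap\xi)$ then coincide. Adopt them, append $0$ to $b^p_\xi$ for $\xi\in u^p$, and append $1$ to $b^q_\xi$ for $\xi\in u^q\setminus u^p$. This gives a common extension.

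The forcing has size $\lambda$. So in the extension $W$ we still have $\theta^{<\theta}=\theta$, $\lambda^\theta=\lambda$ and $(\lambda')^\theta=\lambda'$. Over $W$ add $\lambda'$ Cohen subsets of $\theta$, with conditions of size $<\theta$. This forcing is also closed under descending sequences of length $<\theta$, and is $\theta^+$-c.c. In the final model $2^\theta=\lambda'$ and $(\dagger)$ still holds, so $N(\theta)\ge\lambda$ by Lemma \ref{chain}.

We claim that $\rho_\theta\le\lambda^+$ in the final model. Let $\beta<\lambda^+$, and let $\Psi$ be the definable function of Observation \ref{count}. If $\gamma<\Phi_\theta(\beta)$, then some Cohen condition $p$ forces $\Psi(\dot x)=\gamma$, where $\dot x$ is a name given by $\theta$ antichains whose members are labelled by ordinals below $\theta+\beta$. Together $p$ and $\dot x$ mention at most $\theta$ of the $\lambda'$ coordinates. A permutation of the coordinates moves these into $\theta$. It preserves the forced statement, since $\Psi$ is defined from ordinals. In $W$ there are at most $(\theta+|\beta|)^\theta\le\lambda$ pairs $(p,\dot x)$ which mention only coordinates in $\theta$, and each pair determines at most one $\gamma$. Hence $\Phi_\theta(\beta)<\lambda^+$, proving the claim.

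No sequences of length $<\theta$ were added, so the expressions for $\theta$ in (1) and (2) keep their values. Main Claim \ref{main} now gives the upper bound $\lambda$ in both cases. Theorem \ref{lower} gives the lower bound $N(\theta)\ge\lambda$. In case (2) we use its part (2) if $\kappa\le\mu^{\aleph_0}$, and its part (3) otherwise, when $\theta=\kappa^{+(n-1)}$.
\end{proof}

\begin{myremark}
Under GCH the cardinal $\theta$ in (1) and (2) is regular whenever $n\ge2$, and also whenever $\mu$ is not singular. The choice $\lambda=\theta^+$ shows that the Erd\H os--Rado value can suffice while $2^\theta$ is large. The choice $\lambda=\lambda'$ shows that the bounds of Main Claim \ref{main} can be attained while $2^\theta$ is large.

For $U_n$ with $\kappa>\mu^{\aleph_0}$ our results are less complete. For $n=1$ the bound $(\kappa^{\mu^{\aleph_0}})^{++}$ of \cite{KS} may be smaller than $2^\kappa$, which is why this case is excluded from Theorem \ref{indep}. For $n\ge2$ we do not know whether ZFC proves $U_n(\kappa,\mu)>\beth_{n-1}(\kappa)$.
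\end{myremark}

Finally, the new bound carries over to the application to scattered orders given in \cite{GS}.

\begin{conclusion}
For every scattered order type $\varphi$ of size $\le\kappa$ there is a scattered order type $\psi$ of size $\le\beth_n(\kappa+\mu^{\aleph_0})$ such that $\psi\to(\varphi)^n_{\mu,\aleph_0}$. That is, every $\mu$-colouring of the $n$-element subsets of $\psi$ takes only countably many values on some copy of $\varphi$.
\end{conclusion}
\begin{proof}
Let $s<^3t$ if $s\triangleleft t$, or if at the first place $j$ where they differ we have $s(j)<t(j)$ for even $j$ and $s(j)>t(j)$ for odd $j$. Tree embeddings preserve this order. By \cite[Observation 4]{GS}, each $(\ds(\alpha),<^3)$ is a scattered linear order, and every scattered order embeds in one of them. Closing a copy of $\varphi$ under initial segments gives a tree $S$ of size $\le\kappa$. Take $T$ from Main Claim \ref{main}(2), and let $\psi$ be the type of $(T,<^3)$, which is scattered by Observation \ref{universal}. Every colouring of $[T]^n$ is $n$-uniform on a copy of $S$. This copy contains a copy of $\varphi$, and there are only countably many similarity classes.
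\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J.~Barwise and K.~Kunen, \emph{Hanf numbers for fragments of $L_{\infty\omega}$}, Israel J. Math. \textbf{10} (1971), 306--320.

\bibitem{BHT} J.~Baumgartner, A.~Hajnal and S.~Todor\v cevi\'c, \emph{Extensions of the Erd\H os--Rado theorem}, arXiv:math/9311207.

\bibitem{Bo} W.~Boney, \emph{Erd\H os--Rado classes}, arXiv:1810.01513.

\bibitem{EHR} P.~Erd\H os, A.~Hajnal and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{GH} F.~Galvin and A.~Hajnal, \emph{Inequalities for cardinal powers}, Ann. of Math. (2) \textbf{101} (1975), 491--498.

\bibitem{GS} E.~Gruenhut and S.~Shelah, \emph{Uniforming $n$-place functions on well founded trees}, in: Set theory and its applications, Contemp. Math. \textbf{533}, Amer. Math. Soc., 2011, 267--280. Numbering follows arXiv:0906.3055.

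\bibitem{KS} P.~Komj\'ath and S.~Shelah, \emph{A partition theorem for scattered order types}, Combin. Probab. Comput. \textbf{12} (2003), 621--626; arXiv:math/0212022.

\bibitem{MR} E.~C.~Milner and R.~Rado, \emph{The pigeon-hole principle for ordinal numbers}, Proc. London Math. Soc. (3) \textbf{15} (1965), 750--768.

\bibitem{SVV} S.~Shelah, P.~V\"ais\"anen and J.~V\"a\"an\"anen, \emph{On ordinals accessible by infinitary languages}, Fund. Math. \textbf{186} (2005), 193--214.

\end{thebibliography}

\end{document}
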